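\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}

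\title[The orbifold Lefschetz formula]
{An elementary proof of the Lefschetz formula for orbifold C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using simplicial approximation, we reprove the Lefschetz formula of
Echterhoff, Emerson and Kim for endomorphisms of $C_0(X)\rtimes G$, where
a countable group $G$ acts properly and cocompactly on a manifold $X$.
After a small deformation, the underlying self-map of $X$ expands along
the simplex through each fixed point and collapses the remaining
directions. For such a map the two sides of the formula agree simplex by
simplex. The proof uses no $\mathrm{KK}$-theory, elliptic operators or
Chern character, and it extends the formula to continuous self-maps of
simplicial complexes with finitely many fixed orbits.
\end{abstract}

\subjclass[2020]{46L80, 55M20}

\maketitle

\section{Introduction}

The purpose of this article is to give a short and elementary proof of
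the Lefschetz formula for orbifold $C^*$-algebras found by Echterhoff,
Emerson and Kim \cite{EEK}. Let a countable group $G$ act properly,
cocompactly and isometrically on a Riemannian manifold $X$. Fix an
automorphism $\zeta$ of $G$, and call a continuous map $\phi\colon X\to X$
\emph{covariant} if $\phi\circ\zeta(g)=g\circ\phi$ for all $g\in G$. Such
a map defines an endomorphism
$\alpha_\phi\colon u[g]\mapsto(u\circ\phi)[\zeta(g)]$ of
$A=C_0(X)\rtimes G$, whose \emph{Lefschetz number} is
\[
\Lef(\alpha_\phi)=\trace\bigl(\alpha_{\phi*}\mid\K_0(A)\otimes\Q\bigr)
-\trace\bigl(\alpha_{\phi*}\mid\K_1(A)\otimes\Q\bigr).
\]

The formula computes this number from the \emph{fixed orbits} of $\phi$,
that is, the orbits $\dot p=Gp$ with $\phi(p)\in Gp$. Write $G_p$ for the
stabilizer of $p$ and $\phi g$ for $\phi\circ g$, and put
\[
L_p=\{g\in G\mid\phi(gp)=p\},\qquad
\Gamma_{p,g}=\{h\in G_p\mid\zeta(h)g=gh\}.
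\]
The group $G_p$ acts on the finite set $L_p$ by
$h\cdot g=\zeta(h)gh^{-1}$, with stabilizers $\Gamma_{p,g}$. Covariance
gives
\begin{equation}\label{eq:conj}
\phi\circ\bigl(\zeta(s)gs^{-1}\bigr)=s\circ\phi g\circ s^{-1}
\qquad(s,g\in G).
\end{equation}
So every $h\in\Gamma_{p,g}$ commutes with $\phi g$, and for $g\in L_p$ the
derivative $D_p(\phi g)$ preserves the space $\Fix(h)\subseteq T_pX$ of
vectors fixed by $h$.

\begin{theorem}[{\cite[Theorem 0.1]{EEK}}]\label{thm:main}
Let $\phi$ be smooth and covariant, and suppose that $1-D_p(\phi g)$ is
invertible whenever $\phi(gp)=p$. Then $\phi$ has finitely many fixed
orbits, and
\[
\Lef(\alpha_\phi)=\sum_{p}\sum_{g}\frac{1}{|\Gamma_{p,g}|}
\sum_{h\in\Gamma_{p,g}}\sign\det\bigl(1-D_p(\phi g)|_{\Fix(h)}\bigr).
\]
Here $p$ runs through representatives of the fixed orbits, and $g$ through
representatives of the $G_p$-orbits in $L_p$.
\end{theorem}

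The proof in \cite{EEK} rests on Poincar\'e duality in
$\mathrm{KK}$-theory and on the abstract Lefschetz theorem of
\cite{Emerson}. It constructs cycles for the two fundamental classes,
localizes their twisted Kasparov product at the fixed orbits, and solves an
equivariant index problem there. For $\zeta=\mathrm{id}$, formulas for
related equivariant Lefschetz invariants are proved in
\cite{LR,Weber,EM,DEM}. Another natural approach would be to identify
$\K_*(A)\otimes\C$ with the cohomology of the inertia orbifold by the Chern
character of Baum and Connes \cite{BC}, and then to prove a Lefschetz
theorem on that orbifold. The fixed sets $X^h$, from which the inertia
orbifold is built, also appear below, but we need neither of these two
steps. In particular, we never compute $\K_*(A)$.

Our technique is to deform $\phi$ until the formula holds term by term. We
take a simplicial approximation of $\phi$ and follow it by the map that
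discards small barycentric coordinates. For the resulting map, a fixed
point in a simplex $\sigma$ corresponds to a small copy of $\sigma$ that is
stretched over all of $\sigma$. The same copies give the diagonal entries
of the endomorphism on the $\K$-theory of the skeleta. Since the map
collapses a neighbourhood of the fixed point into $\sigma$, the fixed point
has the same index in every $X^h$ that contains it. This is why no
equivariant index problem remains to be solved.

The strategy of comparing fixed points with the diagonal entries of a
simplicial approximation is Hopf's \cite{Hopf}; see \cite{ONeill} for its
local form. The closest equivariant argument is that of L\"uck and Rosenberg
\cite[\S2]{LR}, for $\zeta=\mathrm{id}$ and a Lefschetz number defined by
cellular chains. They first deform the map to $2\,\mathrm{id}\oplus0$ near
each fixed point, and then build a triangulation adapted to this model.
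Here any fine invariant triangulation will do, and one formula produces
such a model for all the maps $\phi g$ at once. Truncating barycentric
coordinates is itself a familiar device; a related map is used for another
purpose in \cite{EMEuler}.

We use three standard tools without proof: the existence of invariant
triangulations, the basic properties of the non-equivariant fixed point
index, and the basic properties of operator $\K$-theory. They are recalled
at the beginning of Sections 1, 2 and 3, respectively. The first section
constructs the deformation, the second computes the local side of the
formula, and the third computes the trace and concludes.

\begin{note}\label{note:proper}
We use full crossed products, which agree with the reduced ones for proper
actions. The unitary multiplier $[g]$ satisfies
$[g]u[g]^{-1}=u\circ g^{-1}$. The determinant on the zero space is $1$.

A covariant map $f$ is proper, so that $\alpha_f$ is defined. Indeed, if
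$C,K\subseteq X$ are compact and $GC=X$, then $f^{-1}(K)$ is covered by the
finitely many sets $\zeta(g)C$ with $gf(C)\cap K\neq\emptyset$. In the same
way, a homotopy $X\times[0,1]\to X$ through covariant maps is proper. It
therefore gives a homotopy of endomorphisms and preserves the Lefschetz
number.
\end{note}

\section{Collapsing maps}

By Illman's theorem \cite{Illman} (see also \cite{Korppi}), a smooth
manifold with a smooth proper action of a countable discrete group is
equivariantly homeomorphic to a simplicial complex with a simplicial
action. Until we return to Theorem~\ref{thm:main} in Section 3, we forget
the smooth structure and keep only the following.

\begin{assumption}\label{ass}
$X$ is a locally finite simplicial complex on which $G$ acts simplicially,
properly and cocompactly.
\end{assumption}

By a \emph{simplex} we always mean an open simplex. There are finitely many
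orbits of simplices. We write $X_k$ for the $k$-skeleton and $\st(w)$ for
the open star of a vertex $w$. Fix an invariant metric $d$ that induces the
topology, for instance the $\ell^1$-distance between barycentric
coordinates in the initial triangulation. Repeated barycentric subdivision
makes the $d$-diameters of the simplices uniformly small.

We subdivide at least once. Then a group element that maps a simplex
$\sigma$ to itself fixes $\bar\sigma$ pointwise, because the vertices of
$\sigma$ are barycentres of simplices of different dimensions. Hence the
fixed set $X^h$ of any $h\in G$ is a subcomplex, and an orbit meets
$\sigma$ at most once. Moreover, the groups $G_x$ and $\Gamma_{x,g}$ are
the same for all $x\in\sigma$. We denote them by $G_\sigma$ and
$\Gamma_{\sigma,g}$.

\begin{definition}\label{def:collapsing}
A covariant map $f$ is \emph{collapsing} if, for every $k$, we have
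$f(X_k)\subseteq X_k$, and for any two $k$-simplices $\sigma',\sigma$ the
set $\sigma'\cap f^{-1}(\sigma)$ has finitely many components $\tau$, each
with the following properties:
\begin{enumerate}
\item $\tau$ is an affine $k$-simplex with $\bar\tau\subseteq\sigma'$, and
$f\colon\tau\to\sigma$ is an affine bijection;
\item $f$ maps a neighbourhood of $\tau$ in $X$ into $\sigma$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:approx}
Let $\phi$ be covariant and let $\eta>0$. After subdividing $X$, there is a
homotopy of covariant maps $f_t$ from $f_0=\phi$ to a collapsing map $f_1$
such that $d(f_t(x),\phi(x))<\eta$ for all $x$ and $t$.
\end{proposition}

\begin{proof}
Subdivide so that all closed simplices have diameter less than $\eta$.

We first construct a covariant simplicial approximation $\psi$ of $\phi$.
The open sets $\phi^{-1}(\st(w))$ cover $X$ and are permuted by $G$, so by
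cocompactness this cover has a Lebesgue number. Hence there is an iterated
barycentric subdivision $X'$ of $X$ such that, for each vertex $v$ of $X'$,
some vertex $\psi(v)$ of $X$ satisfies
\begin{equation}\label{eq:star}
\phi\bigl(\st_{X'}(v)\bigr)\subseteq\st(\psi(v)).
\end{equation}
Choose $\psi(v)$ for one $v$ in each orbit, and put
$\psi(\zeta(g)v)=g\psi(v)$. This is well defined: if $\zeta(g)v=v$, then
$g$ fixes $\phi(v)$, hence all vertices of the simplex containing
$\phi(v)$, and $\psi(v)$ is one of these. Now \eqref{eq:star} holds for all
$v$. So if $x$ lies in the simplex of $X'$ with vertices $v_i$, then the
$\psi(v_i)$ are vertices of the simplex of $X$ containing $\phi(x)$. Thus
$\psi$ extends to a covariant simplicial map $X'\to X$, and $\psi(x)$ lies
in the closure of the simplex containing $\phi(x)$.

Next let $\delta=1/(\dim X+2)$, and define $r\colon X\to X$ in the
barycentric coordinates of $X$ by
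\begin{equation}\label{eq:r}
r\Bigl(\sum_w y_w\,w\Bigr)
=\frac{\sum_w\max(y_w-\delta,0)\,w}{\sum_w\max(y_w-\delta,0)}.
\end{equation}
Some coordinate of each point exceeds $\delta$, so $r$ is defined and
continuous. It commutes with $G$ and maps each closed simplex into itself.
For a $k$-simplex $\sigma$, let $\sigma^\flat\subseteq\sigma$ be the smaller
simplex on which all $k+1$ coordinates exceed $\delta$. Its closure lies in
$\sigma$. From \eqref{eq:r} we read off that
$X_k\cap r^{-1}(\sigma)=\sigma^\flat$ and that
$r\colon\sigma^\flat\to\sigma$ is an affine bijection. Also, $r$ maps a
neighbourhood of $\sigma^\flat$ in $X$ into $\sigma$, namely the set where
these $k+1$ coordinates exceed $\delta$ and their sum exceeds $1-\delta$.

The covariant map $f=r\circ\psi$ preserves the skeleta, and for
$k$-simplices $\sigma',\sigma$ we have
\[
\sigma'\cap f^{-1}(\sigma)=\sigma'\cap\psi^{-1}(\sigma^\flat).
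\]
Now $\sigma'$ is a finite disjoint union of simplices of $X'$. Those which
meet $\psi^{-1}(\sigma)$ have dimension $k$, and $\psi$ maps each of them
affinely and bijectively onto $\sigma$. The preimages of $\sigma^\flat$ in
these simplices are the components $\tau$, and they satisfy (i) and (ii) by
the properties of $r$. So $f$ is collapsing.

Finally, $f(x)$ lies in the closure of the simplex containing $\phi(x)$, so
we can take $f_t=(1-t)\phi+tf$ in barycentric coordinates.
\end{proof}

Let $f$ be collapsing, let $\sigma$ be a simplex and let $g\in G$. We
denote by $T(\sigma,g)$ the set of components of
$\sigma\cap(fg)^{-1}(\sigma)=g^{-1}\bigl(g\sigma\cap f^{-1}(\sigma)\bigr)$.
For $\tau\in T(\sigma,g)$, let $\varepsilon(g,\tau)=\pm1$ be the sign of
the determinant of the affine bijection $fg\colon\tau\to\sigma$, whose
domain is an open subset of $\sigma$. Choose a set $\Sigma$ of
representatives for the orbits of simplices, and put
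\begin{equation}\label{eq:N}
n(\sigma,g)=\sum_{\tau\in T(\sigma,g)}\varepsilon(g,\tau),\qquad
N(f)=\sum_{\sigma\in\Sigma}\frac{(-1)^{\dim\sigma}}{|G_\sigma|}
\sum_{g\in G}|\Gamma_{\sigma,g}|\,n(\sigma,g).
\end{equation}
These sums are finite, since only finitely many $g$ move $\bar\sigma$ to
meet the compact set $f^{-1}(\bar\sigma)$. We shall show that both sides of
the Lefschetz formula for $f$ are equal to $N(f)$.

\section{The local index}

We recall the classical fixed point index; see \cite{Dold} or
\cite[VII.5]{DoldBook}. Let $Y$ be a Euclidean neighbourhood retract, for
example a subcomplex or a simplex of $X$. Let $U\subseteq Y$ be open, and
let $F\colon U\to Y$ be continuous with compact fixed point set. The
integer $\ind(F,U)$ is invariant under conjugation by homeomorphisms and
has the following properties.
\begin{itemize}
\item[(I1)] If $F$ has finitely many fixed points, then $\ind(F,U)$ is the
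sum of their indices $\ind(F,x)$, which depend only on the germ of $F$ at
$x$.
\item[(I2)] $\ind(F_t,U)$ is constant along a homotopy whose fixed points
all lie in one compact subset of $U$.
\item[(I3)] If $F$ maps a neighbourhood of an isolated fixed point $x$ into
a Euclidean neighbourhood retract $Z\subseteq Y$, then
$\ind(F,x)=\ind(F|_Z,x)$. (This is commutativity of the index, applied to
$F$ and the inclusion of $Z$.)
\item[(I4)] If $Y$ and $F$ are smooth, $F(x)=x$ and $1-D_xF$ is invertible,
then $\ind(F,x)=\sign\det(1-D_xF)$.
\end{itemize}

\begin{definition}
For a covariant map $f$ with finitely many fixed orbits, put
\[
I(f,x)=\frac1{|G_x|}\sum_{\substack{g\in G\\ f(gx)=x}}\;
\sum_{h\in\Gamma_{x,g}}\ind\bigl(fg|_{X^h},x\bigr),\qquad
I(f)=\sum_{\dot x\in G\backslash X}I(f,x).
\]
\end{definition}

The fixed points of $fg$ lie in the fixed orbits of $f$, so they are
isolated and the sums are finite. By \eqref{eq:conj}, the map $fg$
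preserves $X^h$ for $h\in\Gamma_{x,g}$, and the index is unchanged under
\begin{equation}\label{eq:triples}
(x,g,h)\mapsto\bigl(sx,\ \zeta(s)gs^{-1},\ shs^{-1}\bigr)\qquad(s\in G).
\end{equation}
Hence $I(f,x)$ depends only on the orbit of $x$.

\begin{lemma}\label{lem:stable}
Let $\phi$ be covariant with finitely many fixed orbits. There is $\eta>0$
with the following property. If $f_t$ is a homotopy of covariant maps with
$f_0=\phi$ and $d(f_t(x),\phi(x))<\eta$ for all $x$ and $t$, and if $f_1$
has finitely many fixed orbits, then $I(f_1)=I(\phi)$.
\end{lemma}

\begin{proof}
Let $V$ be the union of the fixed orbits of $\phi$. Choose open balls $B_p$
of a common radius around the points $p\in V$, with compact and pairwise
disjoint closures, and let $U$ be their union. The function
$x\mapsto d(\phi(x),Gx)$ is continuous and $G$-invariant, and it vanishes
only on $V$. By cocompactness it has a lower bound $\eta>0$ on
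$X\setminus U$. With this $\eta$, all fixed points of all the maps $f_tg$
lie in $U$. In particular, none lies on the boundary of a ball $B_p$.

If $x\in B_p$, then $G_x\subseteq G_p$, and $Gx\cap B_p=G_px$ has
$|G_p|/|G_x|$ points. Let $p$ run through representatives of
$G\backslash V$. For $t=0$ and $t=1$, property (I1) gives
\[
I(f_t)=\sum_p\sum_{x\in B_p}\frac{|G_x|}{|G_p|}\,I(f_t,x)
=\sum_p\frac1{|G_p|}\sum_{g\in G}\sum_{h\in\Gamma_{p,g}}
\ind\bigl(f_tg|_{X^h},B_p\cap X^h\bigr).
\]
Each index on the right is independent of $t$ by (I2).
\end{proof}

\begin{proposition}\label{prop:index}
A collapsing map $f$ has finitely many fixed orbits, and $I(f)=N(f)$.
\end{proposition}

\begin{proof}
Let $\sigma\in\Sigma$ have dimension $k$, and let $g\in G$. Every fixed
point of $fg$ in $\sigma$ lies in some $\tau\in T(\sigma,g)$. Given such a
$\tau$, let $S\colon\bar\sigma\to\bar\tau$ be the affine map inverse to
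$fg$, and let $M$ be its linear part. The set of differences
$\bar\sigma-\bar\sigma$ is the unit ball of a norm on the vector space
parallel to $\sigma$. Since $\bar\tau\subseteq\sigma$, its image
$\bar\tau-\bar\tau$ under $M$ is a compact subset of the open unit ball.
Thus $\|M\|<1$, and $S$ has exactly one fixed point $x$. As
$x\in\bar\tau\subseteq\sigma$, we have $x=S(x)\in\tau$. So $fg$ has exactly
one fixed point in $\tau$.

Let $h\in\Gamma_{\sigma,g}$. Then $\sigma\subseteq X^h$, and $fg$ maps a
neighbourhood of $x$ into $\sigma$. By (I3) and (I4),
\[
\ind\bigl(fg|_{X^h},x\bigr)=\sign\det(1-M^{-1})=(-1)^k\varepsilon(g,\tau),
\]
because $1-M^{-1}=-M^{-1}(1-M)$, and $\det(1-M)>0$ when $\|M\|<1$.

Every orbit has exactly one point in $\bigcup_{\sigma\in\Sigma}\sigma$.
Hence there are finitely many fixed orbits, and summing over $h$, $\tau$,
$g$ and $\sigma$ with the weights $1/|G_\sigma|$ gives $I(f)=N(f)$.
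\end{proof}

\section{The Lefschetz theorem}

From $\K$-theory we use homotopy invariance, stability, Bott periodicity
and the six-term exact sequence. We also use that conjugation by a unitary
multiplier acts trivially, and that a sum of $*$-homomorphisms with
orthogonal ranges induces the sum of the induced maps; see
\cite{Blackadar}.

\begin{proposition}\label{prop:trace}
If $f$ is collapsing, then $\Lef(\alpha_f)=N(f)$.
\end{proposition}

\begin{proof}
Write $A(Y)=C_0(Y)\rtimes G$. Since $f$ preserves the skeleta, $\alpha_f$
acts on the exact sequences
\[
0\longrightarrow\bigoplus_{\sigma\in\Sigma,\ \dim\sigma=k}A(G\sigma)
\longrightarrow A(X_k)\longrightarrow A(X_{k-1})\longrightarrow0.
\]
We shall see in a moment that $\K_*(A(G\sigma))$ has finite rank. By
induction the same holds for $\K_*(A(X_k))$, and graded traces add along
the six-term sequences. Therefore $\Lef(\alpha_f)$ is the sum, over
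$\sigma\in\Sigma$, of the Lefschetz numbers of the diagonal blocks
\[
\beta_\sigma\colon A(G\sigma)\to A(G\sigma),\qquad
u[g]\mapsto(u\circ f)|_{G\sigma}\,[\zeta(g)].
\]
Here and below, functions on open subsets of $X_k$ are extended by zero.

Fix $\sigma\in\Sigma$ of dimension $k$. Put $H=G_\sigma$, and let $E$ be a
set of representatives for $G/H$ containing $1$. The multipliers
$[g]1_\sigma[g']^{-1}$ with $g,g'\in E$ are matrix units. Since $H$ acts
trivially on $\sigma$, they identify $A(G\sigma)$ with
$C_0(\sigma)\otimes\C H\otimes\mathbb K(\ell^2E)$. So the corner inclusion
\[
\iota\colon C_0(\sigma)\otimes\C H\to A(G\sigma),\qquad
u\otimes h\mapsto u[h],
\]
is an isomorphism on $\K$-theory. By Bott periodicity, this $\K$-theory is
the representation ring $\mathrm R(H)=\K_0(\C H)$, placed in degree $k$
modulo $2$.

Let $E'$ be the finite set of those $g\in E$ for which $T(\sigma,g)$ is
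nonempty. For $g\in E'$, the map $f$ sends a point with stabilizer
$gHg^{-1}$ to a point with stabilizer $H$. Covariance gives
$gHg^{-1}\subseteq\zeta(H)$, and these groups are equal because they have
the same finite order. Thus $\theta_g(h)=g^{-1}\zeta(h)g$ is an
automorphism of $H$. The set $G\sigma\cap f^{-1}(\sigma)$ is the disjoint
union of the sets $g\tau$ with $g\in E'$ and $\tau\in T(\sigma,g)$. Hence
\[
\beta_\sigma\iota(u\otimes h)
=\sum_{g,\tau}(u\circ f)|_{g\tau}\,[\zeta(h)]
=\sum_{g,\tau}[g]\,\iota\bigl((u\circ fg)|_\tau\otimes\theta_g(h)\bigr)\,[g]^{-1}.
\]
The summands are $*$-homomorphisms. Their ranges are orthogonal, since the
sets $g\tau$ are disjoint and $\zeta(H)$ fixes each of them pointwise.

The endomorphism $u\mapsto(u\circ fg)|_\tau$ of $C_0(\sigma)$ is extension
by zero along the affine embedding $(fg|_\tau)^{-1}\colon\sigma\to\sigma$.
This embedding is isotopic to the identity if $\varepsilon(g,\tau)=1$, and
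to a reflection otherwise. So the endomorphism acts on $\K$-theory as
multiplication by $\varepsilon(g,\tau)$, and we obtain
\begin{equation}\label{eq:block}
\Lef(\beta_\sigma)=(-1)^k\sum_{g\in E'}n(\sigma,g)\,
\trace\bigl(\theta_{g*}\mid\mathrm R(H)\bigr).
\end{equation}

Identify $\mathrm R(H)\otimes\C$ with the class functions on $H$. Then
$\theta_{g*}$ permutes the characteristic functions of the conjugacy
classes, and its trace is the number of $\theta_g$-stable classes. For $h$
in a class $c$, the equation $\theta_g(h)=shs^{-1}$ has $|H|/|c|$ solutions
$s\in H$ if $c$ is stable, and none otherwise. This equation says precisely
that $h\in\Gamma_{\sigma,gs}$. Consequently
\[
\trace\bigl(\theta_{g*}\mid\mathrm R(H)\bigr)
=\frac1{|H|}\sum_{s\in H}|\Gamma_{\sigma,gs}|.
\]
Since $H$ acts trivially on $\sigma$, we have $n(\sigma,gs)=n(\sigma,g)$ for
$s\in H$. So \eqref{eq:block} is the term of $N(f)$ that belongs to
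$\sigma$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ satisfy Assumption~\ref{ass}, and let $\phi\colon X\to X$ be a
covariant map with finitely many fixed orbits. Then
$\Lef(\alpha_\phi)=I(\phi)$.
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:stable} and then $f=f_1$ from
Proposition~\ref{prop:approx}. By Note~\ref{note:proper},
Propositions~\ref{prop:trace} and~\ref{prop:index}, and
Lemma~\ref{lem:stable}, in this order,
\[
\Lef(\alpha_\phi)=\Lef(\alpha_f)=N(f)=I(f)=I(\phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be compact with $GC=X$. By properness, only finitely many of the
maps $\phi g$ have a fixed point in $C$. Each has only finitely many there,
since its fixed points are nondegenerate. So $\phi$ has finitely many fixed
orbits. We triangulate $X$ and get $\Lef(\alpha_\phi)=I(\phi)$ from
Theorem~\ref{thm:general}.

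The definition of $I(\phi)$ is purely topological, so we may evaluate it in
the smooth structure. For $h\in G_p$, the exponential map shows that near
$p$ the set $X^h$ is a submanifold with tangent space $\Fix(h)$. By (I4),
\[
I(\phi,p)=\frac1{|G_p|}\sum_{g\in L_p}\sum_{h\in\Gamma_{p,g}}
\sign\det\bigl(1-D_p(\phi g)|_{\Fix(h)}\bigr).
\]
By \eqref{eq:triples}, the inner sum is constant on the $G_p$-orbit of $g$.
This orbit has $|G_p|/|\Gamma_{p,g}|$ elements, and the formula follows.
\end{proof}

\begin{remark}
In \cite{EEK} the function
$\chi(h)=\sign\det(1-D_p(\phi g)|_{\Fix(h)})$ on $\Gamma_{p,g}$ is called
the orientation character, and index theory is used to show that it is a
virtual character. Up to sign it is even one-dimensional
\cite[\S3.2]{EM}. We did not need these facts, but they also have a direct
proof. Let $W\subseteq T_pX$ be the sum of the generalized eigenspaces of
$D_p(\phi g)$ for real eigenvalues greater than $1$. Then $\Gamma_{p,g}$
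acts orthogonally on $W$, and counting negative eigenvalues gives
\[
\chi(h)=(-1)^{\dim(W\cap\Fix(h))}=(-1)^{\dim W}\det(h|_W).
\]
Thus the term of $(p,g)$ in Theorem~\ref{thm:main} is $(-1)^{\dim W}$ if
$\Gamma_{p,g}$ preserves the orientation of $W$, and is $0$ otherwise.
\end{remark}

We close with the simplest collapsing map.

\begin{example}
Let $\zeta=\mathrm{id}$. The map $r$ of \eqref{eq:r} is collapsing and
equivariantly homotopic to the identity. Its fixed points are the
barycentres, and $n(\sigma,g)$ is $1$ for $g\in G_\sigma$ and $0$
otherwise. Proposition~\ref{prop:trace} becomes the familiar formula
\[
\operatorname{rank}\K_0(A)-\operatorname{rank}\K_1(A)
=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\,
\#\{\text{conjugacy classes of }G_\sigma\}.
\]
For instance, let $G$ be the infinite dihedral group generated by
$x\mapsto-x$ and $x\mapsto x+1$ on $\R$, and take $\frac12\Z$ as the set of
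vertices. There are two orbits of vertices, with stabilizers of order two,
and one free orbit of edges. The sum is $2+2-1=3$. In this case $r$ is a
piecewise linear version of the first perturbation of the identity
considered in the final example of \cite{EEK}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BC} P. Baum, A. Connes, \emph{Chern character for discrete
groups}, in: A f\^ete of topology, Academic Press, 1988, 163--232.

\bibitem{Blackadar} B. Blackadar, \emph{$\K$-theory for operator algebras},
2nd ed., Cambridge Univ. Press, 1998.

\bibitem{DEM} I. Dell'Ambrogio, H. Emerson, R. Meyer, \emph{An equivariant
Lefschetz fixed-point formula for correspondences}, Doc. Math. \textbf{19}
(2014); arXiv:1303.4777.

\bibitem{Dold} A. Dold, \emph{Fixed point index and fixed point theorem for
Euclidean neighborhood retracts}, Topology \textbf{4} (1965), 1--8.

\bibitem{DoldBook} A. Dold, \emph{Lectures on algebraic topology},
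Springer, 1972.

\bibitem{EEK} S. Echterhoff, H. Emerson, H. J. Kim, \emph{A Lefschetz
fixed-point formula for certain orbifold C*-algebras}, J. Noncommut. Geom.
\textbf{4} (2010), 125--155; arXiv:0708.4279.

\bibitem{Emerson} H. Emerson, \emph{Lefschetz numbers for $C^*$-algebras},
Canad. Math. Bull. \textbf{54} (2011), 82--99; arXiv:0708.4278.

\bibitem{EMEuler} H. Emerson, R. Meyer, \emph{Euler characteristics and
Gysin sequences for group actions on boundaries}, Math. Ann. \textbf{334}
(2006), 853--904.

\bibitem{EM} H. Emerson, R. Meyer, \emph{Equivariant Lefschetz maps for
simplicial complexes and smooth manifolds}, Math. Ann. \textbf{345} (2009),
599--630; arXiv:0711.0027.

\bibitem{Hopf} H. Hopf, \emph{\"Uber die algebraische Anzahl von
Fixpunkten}, Math. Z. \textbf{29} (1929), 493--524.

\bibitem{Illman} S. Illman, \emph{Existence and uniqueness of equivariant
triangulations of smooth proper $G$-manifolds with some applications to
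equivariant Whitehead torsion}, J. Reine Angew. Math. \textbf{524} (2000),
129--183.

\bibitem{Korppi} T. Korppi, \emph{Equivariant triangulations of
differentiable and real-analytic manifolds with a properly discontinuous
action}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{141} (2005).

\bibitem{LR} W. L\"uck, J. Rosenberg, \emph{The equivariant Lefschetz fixed
point theorem for proper cocompact $G$-manifolds}, in: High-dimensional
manifold topology, World Scientific, 2003, 322--361; arXiv:math/0208162.

\bibitem{ONeill} B. O'Neill, \emph{Essential sets and fixed points}, Amer.
J. Math. \textbf{75} (1953), 497--509.

\bibitem{Weber} J. Weber, \emph{The universal functorial equivariant
Lefschetz invariant}, $\K$-Theory \textbf{36} (2005), 169--207;
arXiv:math/0606563.

\end{thebibliography}
\end{document}
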